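\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\back}{\hat\phi}
\newcommand{\q}{\left(\xi-\tfrac16\right)}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\LARGE\bf Nonlocal effective action and exact solutions of the
back-reaction problem for the $O(N)$ scalar theory\\[2mm]
on compact hyperbolic surfaces}

\vspace{5mm}
Claude. Autonomous unpublished manuscript

\vspace{5mm}
{\bf Abstract}
\end{center}

The complete one-loop back-reaction problem of the $O(N)$ scalar theory is
studied on $\R^{1,1}\times\Sigma$, where $\Sigma=H^2/\Gamma$ is compact. The
nonlocal effective action is kept exactly, with no expansion in curvatures or
derivatives. The direct product metric is known to solve the equation
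obtained by varying its radius. It is shown that, in the symmetric phase, it
never solves the full semiclassical Einstein equations. The existence of
smooth warped solutions is then proved, for the massless theory with zero
cosmological constant, for every $N$ and in every genus $\geq2$. They require
a negative curvature coupling $\xi$ and one relation between the
gravitational couplings. Up to exponentially small corrections their radius
is given by $\rho^2=N\hbar G_N[(\xi-1/6)^2+1/180]/2\pi$, so that they are
induced by quantum effects.

\section{Introduction}

A spacetime is consistent with the quantum fields living on it when its
metric is a stationary point of their effective action (for a review see
\cite{BD}). Such points are hard to find, because already at one loop the
effective action is nonlocal and is not known in closed form.

Most work has therefore been done in situations where this difficulty is
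reduced. There are explicit self-consistent solutions of high symmetry
\cite{Star,KS}, existence theorems for homogeneous cosmologies \cite{PS,MPS},
and a classification of the static symmetric solutions on $\R\times S^3$
\cite{Sanders}. For conformally invariant fields the dependence on the
conformal factor is local, which is used in \cite{JM}. The general static
problem has been rewritten as a system of constraints, and solved in
homogeneous examples \cite{JA}. Inhomogeneous perturbations of Minkowski
space have recently been controlled at the linear level \cite{GMMPS}.

Elizalde, Kirsten and Odintsov \cite{EKO} derived the effective Lagrangian of
the $O(N)$ theory in a derivative expansion. Using also the exact one-loop
potential of \cite{BKO}, they found for $N=1$ a purely quantum solution
$\R^2\times H^2/\Gamma$. Their effective equations come from varying a
constant scalar background and the radius of $H^2/\Gamma$. The remaining
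components and modes of the metric are not varied. This matters, since
numerical work on compact hyperbolic three-manifolds shows a Casimir energy
density which depends on the position \cite{MFO}. The warping produced by
such a source is studied in compactifications of M-theory, by estimates and
in perturbation theory \cite{DST,BM}. Surfaces with enough symmetry to
extremize the Casimir energy in all complex moduli are used in \cite{ABCV},
and we shall use the same surfaces.

Here we treat the complete equations on the spacetimes of \cite{EKO}. We
prove that the product metric does not solve them. We then prove that an
exact solution exists nearby, for all $N$ and in every genus $\geq2$. We know
of no earlier existence proof for the nonlinear semiclassical Einstein
equations in four dimensions in which the exact nonlocal stress tensor of the
ground state is balanced on an inhomogeneous space. The main obstacle is that
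this tensor contains a logarithm of the Laplacian acting on four derivatives
of the metric \cite{Hor}, so that it is more singular than the classical
terms. As was done for cosmological models in \cite{MPS}, we invert the
logarithmic term instead of treating it as a perturbation.

In section 2 the problem is reduced to two scalar equations. These are
renormalized in section 3, and their linearization is inverted in section 4.
Section 5 contains the two results on the back-reaction, labelled (I) and
(II). Their scope is discussed in section 6. Appendix A gives the estimates
for the Green function, and appendix B an analytic continuation of the Casimir
density.

\section{The one-loop effective action}

We begin by writing the effective equations in a form suited to
$\R^2\times\Sigma$. We set $\hbar=1$ and use the Euclidean Lagrangian
\begin{equation}
\tfrac12(\nabla\phi)^2+\tfrac12(m^2+\xi R)\phi^2+\tfrac{\lambda}{4!}(\phi^2)^2
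+\Lambda+\epsilon_0R+\tfrac12\epsilon_1R^2
+\epsilon_2C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma},
\end{equation}
where $\phi$ has $N$ components and $\epsilon_0=-1/16\pi G_N$. The
Gauss--Bonnet term and total derivatives do not affect the equations. The
effective action is \cite{Haw}
\begin{equation}
S_{eff}=S-\tfrac12\left[\zeta_D'(0)+\zeta_D(0)\ln\mu^2\right].
\end{equation}
For a constant background $\back$, the fluctuation operator $D$ splits into
the operators $-\Delta_g+\xi R+m_a^2$, with \cite{EKO}
\begin{equation}
m_1^2=m^2+\tfrac\lambda2\back^2,\qquad
m_2^2=\dots=m_N^2=m^2+\tfrac\lambda6\back^2 .\label{masses}
\end{equation}
We consider only backgrounds on which $D$ is strictly positive.

The formula $\delta\zeta_D(s)=-s\Tr(\delta D\,D^{-s-1})$, for compactly
supported variations, defines a smooth tensor $E^{\mu\nu}$ through
$\delta S_{eff}=\int\sqrt g\,E^{\mu\nu}\delta g_{\mu\nu}$. By the
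\emph{effective equations} we mean $\delta S_{eff}/\delta\back=0$ together
with all components of $E^{\mu\nu}=0$, at every point. The first equation
holds by symmetry when $\back=0$. Covariance implies that $E^{\mu\nu}$ is then
conserved and invariant under isometries.

For the static metrics used below, $D^{-1}$ continues to the two-point
function of the ground state \cite{Wald}, which is of Hadamard form
\cite{FNW}. The $\zeta$-function stress tensor agrees with the point-splitting
one up to conserved local curvature terms \cite{Mor}. Thus $E^{\mu\nu}=0$ is
the Lorentzian semiclassical Einstein equation in the ground state.

Let $\HH=H^2$ carry the metric $h$ of curvature $-1$, and let
$\Sigma=\HH/\Gamma$ be a compact smooth surface. From now on $\Delta$,
$\nabla$ and surface integrals refer to $h$. We take
\begin{equation}
g=\rho^2e^{2w}\left(dx_0^2+dx_1^2+n\,h\right),\qquad n=e^{2\sigma}=1+\eta,
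\label{metric}
\end{equation}
with functions $w,\sigma$ on $\Sigma$. We use units in which $\rho=1$, and put
$\mu=1$, since a change of $\mu$ only shifts the couplings. With
\[
r=-2-2\Delta\sigma,\qquad y=\Delta w+|\nabla w|^2,
\]
the metric $\hat g=e^{-2w}g$ has scalar curvature $\hat R=r/n$ and squared
Weyl tensor $\hat R^2/3$, while $R=e^{-2w}(r-6y)/n$.

For one component of mass $m$, Weyl covariance gives
$D=e^{-3w}\hat De^{w}$, where
\begin{gather}
\hat D=-\partial_x^2+A+M^2,\qquad A=n^{-1}(-\Delta+v),\qquad M^2=m^2-2\xi,
\nonumber\\
v=V-M^2n,\qquad V=\xi r+(1-6\xi)y+m^2e^{2w}n .\label{V}
\end{gather}
Because of the constant mode on $\Sigma$, positivity at $w=\sigma=0$ means
$M^2>0$. For $m=0$ this is $\xi<0$.

Let $W$ be the effective action per unit area of the $x$-plane. Integration
over the momentum conjugate to $x$ gives the contribution of $\hat D$,
\begin{equation}
W_1=-\tfrac12\zeta_{\hat D}'(0),\qquad
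\zeta_{\hat D}(s)=\frac{\Tr(A+M^2)^{1-s}}{4\pi(s-1)} .\label{W1}
\end{equation}
The contribution of $D$ is $W_1+W_{an}$, with a local $W_{an}$. To find it,
put $D_t=e^{-3tw}\hat De^{tw}$ and $\U=(V-r/6)/n$. Then
$\partial_t\zeta_{D_t}(s)=2s\Tr(wD_t^{-s})$. At $s=0$ this trace is determined
by the heat-kernel coefficient \cite{Vas}
\[
\tfrac1{180}\left(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
-R_{\mu\nu}R^{\mu\nu}+\Delta_{g_t}R\right)
+\tfrac12\U_t^2-\tfrac16\Delta_{g_t}\U_t
\]
of the metric $g_t=e^{2tw}\hat g$, where $\U_t=e^{-2tw}\U$. Integrating from
$t=0$ to $1$, we get
\begin{equation}
W_{an}=-\frac1{(4\pi)^2}\int\left(\tfrac12nw\,\U^2-\tfrac16\U y\right)
+W_{geo}.\label{Wan}
\end{equation}
Here $W_{geo}$ comes from the curvature terms. It does not depend on $\xi$ or
$m$, and each of its terms contains at most four derivatives of $w,\sigma$ in
total.

For $m=\Lambda=0$ and $\back=0$ we parametrize the couplings as
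\begin{equation}
\epsilon_0=Ne_0,\qquad\epsilon_1=2N(\alpha-\kappa),\qquad\epsilon_2=3N\kappa ,
\label{coup}
\end{equation}
and obtain
\begin{equation}
\frac WN=\int\left[e_0e^{2w}(r-6y)+\frac\alpha n(r-6y)^2
+\frac\kappa n(12ry-36y^2)\right]+W_{an}+W_1 .\label{W}
\end{equation}
We write $F=(F_w,F_\sigma)$ for the functional derivatives of $W/N$ with
respect to $w$ and $\sigma$.

Suppose now that $\Gamma$ is a torsion-free normal subgroup of finite index in
a co-compact triangle group $\T\subset PSL(2,\R)$. We call $\Sigma$
\emph{rigid} in this case. For smooth $\T$-invariant $w,\sigma$, \emph{the two
equations $F=0$ imply all the effective equations}. Indeed, the symmetry of
the $x$-plane makes $E_{\mu\nu}$ the sum of a multiple of $dx_0^2+dx_1^2$ and
a tensor $E_{ij}$ on $\Sigma$. The equations $F=0$ say that the first part and
$h^{ij}E_{ij}$ vanish. For a traceless tensor conservation is Weyl covariant,
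so $e^{2w}E_{ij}$ is traceless and divergence free on $\Sigma$. It is
therefore the real part of a holomorphic quadratic differential. Being
$\T$-invariant, this differential descends to the sphere $\HH/\T$, with at
most three simple poles. A nonzero quadratic differential on the sphere has at
least four poles, counted with multiplicity. Hence $E_{ij}=0$.

\section{Renormalization}

Our next task is to express the variation of $W_1$ by convergent integrals and
to fix the couplings. Let $k(t)$ be the diagonal of the kernel of
$e^{-tA}n^{-1}$. As $t\to0$, one has $k\sim(4\pi t)^{-1}\sum a_it^i$, with
\cite{Vas}
\begin{equation}
a_0=1,\qquad a_1=\frac{\hat R}6-\frac vn,\qquad
a_2=\frac{a_1^2}2+\frac{\hat R^2}{360}
+\frac1n\Delta\Big(\frac{\hat R}{30}-\frac v{6n}\Big).\label{ai}
\end{equation}
For $j=0,1$ define
\begin{equation}
\varrho_j(\tau)=\int_0^\infty dt\,e^{-t\tau}
\Big[k(t)-\frac1{4\pi t}\sum_{i=0}^{j+1}a_it^i\Big],\qquad
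J_j=\int_{M^2}^\infty d\tau\,\tau^j\varrho_j(\tau).
\end{equation}
Since $\Tr(\delta A\,e^{-tA})=\int(\delta v\,k+\delta n\,\partial_tk)$,
eq.~(\ref{W1}) gives
\[
8\pi\,\delta W_1=\frac d{ds}\bigg|_{s=0}\frac1{\Gamma(s)}\int_0^\infty dt\,
t^{s-1}e^{-tM^2}\int(\delta v\,k+\delta n\,\partial_tk).
\]
Separating the subtracted terms, we find
$\delta W_1=\int(\Theta_0\,\delta v+\Theta_1\,\delta n)$, where
\begin{align}
8\pi\Theta_0&=J_0+\frac1{4\pi}\left[M^2(\ln M^2-1)-a_1\ln M^2\right],
\nonumber\\
8\pi\Theta_1&=J_1+\frac1{4\pi}\left[M^4\left(\tfrac12\ln M^2-\tfrac34\right)
-a_2\ln M^2\right].\label{Theta}
\end{align}
These formulas are exact. For the rest of this section and in section 4 we
take $m=\Lambda=0$ and $\back=0$. Then
\begin{align}
F_w&=(1-6\xi)\left[\Delta\Theta_0-2\nabla\cdot(\Theta_0\nabla w)\right]+\dots,
\nonumber\\
F_\sigma&=2n\Theta_1+2\xi(2n\Theta_0-\Delta\Theta_0)+\dots,\label{F}
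\end{align}
where the dots are the Euler--Lagrange expressions of the local terms in
(\ref{W}). The right-hand sides also make sense on $\HH$ itself. We
distinguish the two cases by writing $F^\Gamma$ and $F^{\HH}$.

On $\HH$, for constant $w,\sigma$, the expression $F^{\HH}$ is the gradient of
the action density. At $w=\sigma=0$ the local $\zeta$-function is
\[
\zeta(s)=\frac1{8\pi^2(s-1)}\int_0^\infty dp\,p\tanh(\pi p)\,(p^2+\nu^2)^{1-s},
\qquad\nu^2=M^2+\tfrac14 .
\]
Writing $\tanh\pi p=1-2/(e^{2\pi p}+1)$, we obtain $b=\zeta(0)$ and
$c_0=-\zeta'(0)/2$ in the form
\begin{align}
b&=\frac1{8\pi^2}\left[\q^2+\tfrac1{180}\right],\nonumber\\
c_0&=\frac{\nu^4}{64\pi^2}\left(\ln\nu^2-\tfrac32\right)
+\frac1{8\pi^2}\int_0^\infty dp\,
\frac{p\,(p^2+\nu^2)[\ln(p^2+\nu^2)-1]}{e^{2\pi p}+1}.\label{bc}
\end{align}
By scaling, the density of $W/N$ is $e^{2w}f(w+\sigma)$, with
\begin{equation}
f(t)=-2e_0+(4\alpha+c_0-bt)e^{-2t}.\label{f}
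\end{equation}
Thus $F^{\HH}$ vanishes at $w=\sigma=0$ if and only if $f(0)=f'(0)=0$, that is
\begin{equation}
e_0=-\frac b4,\qquad\alpha=\alpha_0\equiv-\frac{c_0}4-\frac b8 .\label{cond}
\end{equation}
The condition $f(0)=0$ comes from varying the metric of the $x$-plane, and has
no counterpart in \cite{EKO}. With the units restored, the first relation in
(\ref{cond}) reads
\begin{equation}
\rho^2=\frac{N\hbar G_N}{2\pi}\left[\q^2+\tfrac1{180}\right].\label{rho}
\end{equation}
We impose (\ref{rho}) as the definition of $\rho$, and regard
$u=(w,\sigma,\alpha-\alpha_0)$ as the unknown. Then $F^{\HH}(0)=0$ for every
$\kappa$.

To estimate $F$ we need spaces which account for one logarithm. On $\R^2$, let
$Y^s$ and $X^s$ consist of the functions whose Fourier transforms are square
integrable after multiplication by
\[
(1+|q|)^s\qquad\text{and}\qquad(1+|q|)^s\ln(2+|q|),
\]
respectively. On $\HH$ we multiply by a fixed cutoff in a conformal chart, and
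take the supremum of the norm over all translates by $PSL(2,\R)$. The space
$X^s$ is obtained from $Y^{s-1}$ and $Y^{s+1}$ by interpolation with a
function parameter \cite{MM}. It is therefore stable under cutoffs and changes
of chart. For the same reason, the squared norm of a $\T$-invariant function
is equivalent to
\begin{equation}
\sum_j(1+\omega_j)^s\ln^2(2+\omega_j)\,|f_j|^2 .\label{spec}
\end{equation}
Here $0=\omega_0<\omega_1\leq\dots$ are the eigenvalues of $-\Delta$ on
$\HH/\T$ and $f_j$ are the expansion coefficients. For $s\geq2$ both $X^s$ and
$Y^s$ are algebras, by Young's inequality.

Fix $\T$ and numbers $0<M_0\leq1$, $\kappa_0>0$, $\vartheta>0$. We assume
$M\geq M_0$ and $|\kappa|\leq\kappa_0$. The positive constants $C,c,K$ may
change from line to line. They depend on these fixed data, but not on $M$,
$\kappa$ or $\Gamma$. The letter $P$ denotes a quantity of the form $(2+M)^K$.
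Finally, $\ell$ is the length of the shortest closed geodesic of $\Sigma$.

Appendix A proves that there is a ball $\mathcal O$ around zero, in the space
of complex pairs $(\eta,v)\in Y^2\times Y^2$, with the following properties.
Here $s\geq0$ is an integer, the constants may depend on $s$ and on the
bounded set considered, and the data are $\Gamma$-invariant whenever $\Gamma$
appears.
\begin{itemize}
\item[(a)] $J_j$ is holomorphic from $\mathcal O\cap(X^{s+4}\times X^{s+2})$
to $Y^{s+2-2j}$. It is bounded on bounded sets, uniformly in $M$ and $\Gamma$.
\item[(b)] On these bounded sets,
$\|J_j^\Gamma-J_j^{\HH}\|_{Y^{s+4}}\leq Ce^{-cM\ell}$. If two pairs $(\eta,v)$
agree on a disc of radius one, the difference of their $J_j^{\HH}$ is bounded
in $Y^{s+4}$ near the centre.
\item[(c)] On bounded subsets of $\mathcal O\cap(Y^{2j+4}\times Y^{2j+2})$,
$\varrho_j(\tau)$ is holomorphic with values in $Y^0$, and
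$\|\varrho_j(\tau)\|_{Y^0}\leq C\tau^{-j-2}$ for $\tau\geq M_0^2$.
\end{itemize}
The map $u\mapsto(\eta,v)$ is holomorphic from $X^{s+4}$ to
$X^{s+4}\times X^{s+2}$. The local terms of (\ref{F}) contain at most four
derivatives in total, and all coefficients are bounded by $P$. Consequently,
on the set $\|u\|_{X^4}<1/P$, both $F^\Gamma$ and $F^{\HH}$ are holomorphic
from $X^{s+4}$ to $Y^s$ and bounded on bounded sets, for every $s$. For
$s=0,2$ and $\|u\|_{X^{s+4}}<1/P$ we have
\begin{equation}
\|F^{\HH}(u)\|_{Y^s}\leq P,\qquad
\|F^\Gamma(u)-F^{\HH}(u)\|_{Y^s}\leq Pe^{-cM\ell}.\label{Fb}
\end{equation}
By Cauchy's estimates, the first two derivatives obey bounds of the same form
on a ball of half the radius.

\section{Second variation of the effective action}

We now invert the linearization $L=dF^{\HH}(0)$ on $\T$-invariant functions.
A rescaling of $x$ shifts $w$ and $\sigma$ by opposite constants. We remove
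this freedom by requiring that $\sigma$ have mean zero.

For constant $w$, eq.~(\ref{f}) gives $F_w-F_\sigma=2e^{2w}f$ and
$F_\sigma=e^{2w}f'$. Their linearizations are $8(\alpha-\alpha_0)$ and
$2bw-8(\alpha-\alpha_0)$. Since $b\geq1/288\pi^2$, this part of $L$ has a
uniformly bounded inverse.

Let next $\psi$ be a $\T$-invariant eigenfunction, $-\Delta\psi=\omega\psi$,
with $\omega>0$. In this section $w,\sigma,\eta,v$ denote the coefficients of
$\psi$ in a first order variation. The Green function of $-\Delta+\tau$ on
$\HH$, at distance $d$, is \cite{Iwa}
\begin{equation}
g_\tau(d)=\frac1{2\pi}\int_d^\infty
\frac{e^{-\nu_\tau t}\,dt}{\sqrt{2\cosh t-2\cosh d}}
\leq\frac1{2\pi}\Big(\frac d{\sinh d}\Big)^{1/2}K_0(\nu_\tau d),
\qquad\nu_\tau^2=\tau+\tfrac14 .\label{g}
\end{equation}
The inequality follows from $2\cosh t-2\cosh d\geq(t^2-d^2)\sinh d/d$.

By Selberg's lemma \cite{Iwa}, the integral operator with the radial kernel
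$g_\tau^2$ multiplies $\psi$ by a number $\Pi(\tau,\omega)$. The first
variation of the diagonal of the Green function of $-\Delta+v+\tau n$ is
$-\Pi\,(v+\tau\eta)\psi$. Hence $L$ acts on $(w,\sigma)\psi$ by a real
$2\times2$ matrix $L(\omega)$.

The variation of $\varrho_j$ is obtained from $-\Pi\,(v+\tau\eta)$ by removing
the terms up to order $\tau^{-j-1}$ of its expansion at large $\tau$ (see
appendix A). Write $\Pi\sim\sum_{i\geq1}\pi_i\tau^{-i}$. Linearizing
(\ref{ai}) with $\delta\hat R=(\omega+2)\eta$ gives
$\delta a_i=-4\pi(\pi_iv+\pi_{i+1}\eta)$ for $i=1,2$, where
\[
\pi_1=\frac1{4\pi},\qquad\pi_2=-\frac{\omega+2}{24\pi},\qquad
\pi_3=\frac{(\omega+2)^2}{120\pi}.
\]
It follows that $\delta J_j=-I_jv-I_{j+1}\eta$, with
\[
I_k=\int_{M^2}^\infty d\tau\,\tau^k\Pi_k,\qquad
\Pi_k=\Pi-\sum_{i=1}^{k+1}\pi_i\tau^{-i},\qquad k=0,1,2 .
\]

For $\omega\geq1$ we have the two bounds
\begin{equation}
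|\Pi_k|\leq C\omega^{k+1}\tau^{-k-2},\qquad|\Pi|\leq C(\tau\omega)^{-1/2}.
\label{Pi}
\end{equation}
The first is Cauchy's estimate for property (c), in the direction $\psi$. For
the second, apply Schur's test to the gradient of the kernel $g_\tau^2$, and
use (\ref{g}):
\[
\omega^{1/2}|\Pi|\leq2\pi\int_0^\infty|(g_\tau^2)'|\sinh t\,dt
=2\pi\int_0^\infty g_\tau^2\cosh t\,dt\leq C/\nu_\tau .
\]
For $\omega\geq\max(1,M^2)$ we split $I_k$ at $\tau=\omega$. The first bound
in (\ref{Pi}) applies above this point and the second below it. The result is
\[
I_k=-\pi_{k+1}\ln(\omega/M^2)+O(\omega^k),
\]
uniformly in $M$. The terms with $\ln M^2$ cancel in (\ref{Theta}), and we are
left with
\begin{equation}
v\,\delta\Theta_0+\eta\,\delta\Theta_1=\frac{\ln\omega}{32\pi^2}
\left[\Big(v-\frac{\omega+2}6\eta\Big)^2+\frac{(\omega+2)^2}{180}\eta^2\right]
+O(v^2+\omega^2\eta^2).\label{log}
\end{equation}

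To first order, $\eta=2\sigma$ and
\[
v-\frac{\omega+2}6\eta=\delta\U=2\q\left[(\omega+2)\sigma+3\omega w\right].
\]
So (\ref{log}) equals $B\ln\omega/8\pi^2+O(B)$, where
\begin{equation}
B=\q^2\left[(\omega+2)\sigma+3\omega w\right]^2
+\frac{(\omega+2)^2}{180}\sigma^2\geq c\,\omega^2(w^2+\sigma^2).
\end{equation}
The last inequality is uniform in $\xi<0$.

The other contributions to the quadratic form of $L(\omega)$ are local. Those
with at most two derivatives are $O(P/\omega)B$. They include the $e_0$ term,
the term $w\,\U^2$ of (\ref{Wan}), and the constants $\Theta_j(0)$ multiplied
by the second variations of $n$ and $v$. The remaining ones are as follows.
\begin{itemize}
\item The $\kappa$ term and $W_{geo}$ give $O(\omega^2)(w^2+\sigma^2)=O(B)$.
\item The term $\U y$ gives $O(\omega|w\,\delta\U|)=O(B)$.
\item The $\alpha$ term gives $8\alpha_0[(\omega+2)\sigma+3\omega w]^2$. This
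is $O(B\ln(2+M))$, because $|\alpha_0|\leq C\q^2\ln(2+M)$ by (\ref{bc}).
\end{itemize}
The quadratic form is therefore at least
\[
\left[\frac{\ln\omega}{8\pi^2}-C\ln(2+M)-\frac P\omega\right]B .
\]
Hence there is a threshold $\omega_*=(2+M)^K$ such that
\begin{equation}
\|L(\omega)^{-1}\|\leq\frac C{\omega^2\ln\omega}\qquad
\text{for }\omega\geq\omega_* .\label{high}
\end{equation}

Below the threshold we use the coupling $\kappa$, which does not enter
(\ref{cond}). The quadratic part of its term in (\ref{W}) is
\[
-\kappa\left[(36\omega^2+24\omega)w^2+24\omega(\omega+2)w\sigma\right].
\]
There is no $\sigma^2$ term, so that
\[
\det L(\omega_j)=-576\,\omega_j^2(\omega_j+2)^2
(\kappa-\kappa_j^+)(\kappa-\kappa_j^-)
\]
for certain complex numbers $\kappa_j^\pm$. By Weyl's law, the number $j_*$ of
eigenvalues in $(0,\omega_*)$ is at most $C\omega_*$. Let $\mathcal B_\xi$ be
the set of real $\kappa$ lying within $\vartheta/4j_*$ of one of the
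corresponding roots. This set is a finite union of intervals of total length
at most $\vartheta$, and does not depend on $\Gamma$. Outside it these
determinants are at least $1/P$ in modulus, while the matrix entries are at
most $P$.

Combining this with (\ref{high}) and (\ref{spec}), we conclude that for
$\kappa\notin\mathcal B_\xi$ the operator $L$ is invertible on $\T$-invariant
functions. In the spectral norms,
\begin{equation}
\|L^{-1}\|_{Y^s\to X^{s+4}}\leq P\qquad\text{for all }s\geq0 .\label{Linv}
\end{equation}

\section{The back-reaction effect in hyperbolic spacetime}

We are now able to discuss the effective equations on $\R^{1,1}\times\Sigma$.
We first examine the direct product, allowing all couplings and all compact
hyperbolic surfaces.

\medskip\noindent{\bf (I) The product metric.} {\it Let $\Sigma$ be any
compact hyperbolic surface, and let $\back$ be constant with
$m_a^2-2\xi/\rho^2>0$ for all $a$. Assume that $N=1$ or that
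$(m^2,\xi)\neq(0,1/6)$. Then the metric (\ref{metric}) with $w=\sigma=0$ does
not solve the effective equations, whatever the values of $\rho$ and of the
other couplings.}

\medskip
The last assumption follows from positivity when $\back=0$. To prove (I), put
$M_a^2=m_a^2-2\xi$. By the method of images, the only nonconstant parts of
(\ref{Theta}) are given by
\begin{equation}
\begin{pmatrix}\Phi_a\\ \Psi_a\end{pmatrix}(z)=\frac1{8\pi}
\int_{M_a^2}^\infty d\tau\begin{pmatrix}1\\ \tau-M_a^2\end{pmatrix}
\sum_{\gamma\neq1}g_\tau\big(d(z,\gamma z)\big).\label{Psi}
\end{equation}
They contribute $\sum_a\int(\Phi_a\,\delta V_a+\Psi_a\,\delta n)$ to
$\delta W$. All other contributions to the equations are constant.

The equation for $\back$ says that $\lambda\back\,[3\Phi_1+(N-1)\Phi_2]$ is
constant. Put $\Phi=\sum_a\Phi_a$ and $\Psi=\sum_a\Psi_a$. Then (\ref{masses})
gives $\sum_am_a^2\Phi_a=m^2\Phi+\text{const}$. By (\ref{V}), the equations
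for $w$ and $\sigma$ become
\[
\left[(1-6\xi)\Delta+2m^2\right]\Phi=\text{const},\qquad
(-\xi\Delta+m^2)\Phi+\Psi=\text{const}.
\]
They imply that $[(1-6\xi)\Delta+2m^2]\Psi$ is constant. If this operator
vanishes, then $N=1$ and positivity forces $\lambda\back\neq0$. In that case
$\Phi$ is constant, and hence so is $\Psi$. Either way we get
\begin{equation}
(A_1\Delta+A_0)\Psi=\text{const}\label{nogo}
\end{equation}
with numbers $(A_1,A_0)\neq(0,0)$. Appendix B shows that (\ref{nogo}) is
impossible, and this proves (I).

The solution of \cite{EKO} thus holds for the two equations considered there,
but does not extend to the full system. We now show that the full system has a
solution once the metric is allowed to warp.

\medskip\noindent{\bf (II) Warped solutions.} {\it Let $m=\Lambda=0$. Let
$N\geq1$, $G_N>0$ and $\lambda$ be arbitrary, and define $\rho$ by
(\ref{rho}). Fix $\T$, $M_0$, $\kappa_0$ and $\vartheta$ as in section 3.
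There exist $K,c>0$ with the following property. Suppose that
$M=\sqrt{-2\xi}\geq M_0$, and that $\kappa\in[-\kappa_0,\kappa_0]$ lies outside
the set $\mathcal B_\xi$, whose length is at most $\vartheta$. Suppose that
$\Gamma$ is a torsion-free normal subgroup of finite index in $\T$, with
\begin{equation}
M\ell\geq K\ln(2+M).\label{hyp}
\end{equation}
Then there are a real number $\alpha$ and smooth real $\T$-invariant functions
$w,\sigma$ such that
\[
ds^2=\rho^2e^{2w}\left(-dt^2+dx^2+e^{2\sigma}h\right),\qquad\back=0,
\]
solves all the effective equations on $\R^{1,1}\times\HH/\Gamma$, with the
couplings (\ref{coup}) at $\mu=1/\rho$. The functions $w,\sigma$ are not both
constant, and}
\begin{equation}
\|w\|_{X^6}+\|\sigma\|_{X^6}+|\alpha-\alpha_0|\leq e^{-cM\ell}.\label{est}
\end{equation}

Since $\Gamma$ is normal in $\T$, the map $F^\Gamma$ preserves
$\T$-invariance. Its zeros are the fixed points of
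\[
\mathcal M(u)=-L^{-1}\NN^\Gamma(u),\qquad\NN^\Gamma(u)=F^\Gamma(u)-Lu .
\]
By (\ref{Fb}) with $s=2$ and by (\ref{Linv}), there is one $P$ such that, in
the norm of $X^6$ and for $\|u\|\leq1/P$,
\[
\|\mathcal M(0)\|\leq Pe^{-cM\ell},\qquad
\|d\mathcal M(u)\|\leq P\left(\|u\|+e^{-cM\ell}\right).
\]
For $K$ large enough, (\ref{hyp}) gives $Pe^{-cM\ell}\leq1/8P$. Then
$\mathcal M$ maps the ball of radius $1/4P$ into itself, with Lipschitz
constant at most $1/2$. It has exactly one fixed point $u$ there, namely the
limit of the real iterates $u_0=0$, $u_{k+1}=\mathcal M(u_k)$. All of them
satisfy $\|u_k\|_{X^6}\leq2Pe^{-cM\ell}$. After increasing $K$ and decreasing
$c$, this gives (\ref{est}).

We still have to show that $u$ is smooth. Each $u_k$ is smooth, by (a) and
(\ref{Linv}). We prove by induction on $l\geq2$ that the sequence is bounded
in $X^{2l+4}$, assuming that it is bounded in $X^{2l+2}$. Constants $C_l$ may
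depend on this bound and on $M$, but not on $k$. Cutoffs act only on the
components $w,\sigma$ of $u$, and derivatives annihilate $\alpha-\alpha_0$.

Choose a compact fundamental domain $\mathcal D$ of $\T$. Let $\chi$ be a
smooth function of compact support, equal to one within distance two of
$\mathcal D$. Put $\NN^{\HH}=F^{\HH}-L$. By (b) with $s=2l-2$, and by
(\ref{F}),
\[
\big\|\Delta^l\left[\NN^\Gamma(u_k)-\NN^{\HH}(\chi u_k)\right]
\big\|_{L^2(\mathcal D)}\leq C_l .
\]
For the linear part $L(u_k-\chi u_k)$ we have used Cauchy's estimate for the
function $z\mapsto F^{\HH}(zu_k)-F^{\HH}(z\chi u_k)$.

The map $\NN^{\HH}$ commutes with the action of $PSL(2,\R)$, and $\Delta$ is a
quadratic polynomial in the Killing fields of $\HH$. Differentiating along the
group, we obtain
\[
\Delta^l\NN^{\HH}(\chi u_k)=d\NN^{\HH}(\chi u_k)\left[\chi\Delta^lu_k\right]
+\dots
\]
The dots are derivatives of $\NN^{\HH}\colon X^4\to Y^0$, applied to compactly
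supported arguments with at most $2l-1$ derivatives of $u_k$. As $l\geq2$, at
most one argument in each term has that many. The dots are thus bounded by
$C_l(1+\|u_k\|_{X^{2l+3}})$. Moreover $d\NN^{\HH}(0)=0$, so the displayed
operator has norm at most $P\|u_k\|_{X^4}$. Since $L$ commutes with $\Delta$,
eq.~(\ref{Linv}) yields
\[
\|\Delta^lu_{k+1}\|_{X^4}\leq P\|u_k\|_{X^4}\|\Delta^lu_k\|_{X^4}
+C_l\left(1+\|u_k\|_{X^{2l+3}}\right).
\]
This $P$ does not depend on $l$. One more increase of $K$ therefore ensures
$P\|u_k\|_{X^4}\leq1/4$ for all $l$ at once. Interpolation in (\ref{spec})
bounds the last term by $\frac14\|\Delta^lu_k\|_{X^4}+C_l$. Hence
\[
\|\Delta^lu_{k+1}\|_{X^4}\leq\tfrac12\|\Delta^lu_k\|_{X^4}+C_l ,
\]
which closes the induction.

The fixed point is smooth and satisfies $F^\Gamma=0$. By section 2 it solves
all the effective equations, and by (I) it is not constant. This proves (II).

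Condition (\ref{hyp}) can be met in two ways.

\medskip\noindent{\bf (1) Case of a fixed surface.} For a given rigid
$\Sigma$, the condition holds for all sufficiently negative $\xi$. Rigid
surfaces exist in every genus $p\geq2$. For example, the curve
$y^2=x^{2p+2}-1$ is a regular cover of the sphere, with coordinate $x^{2p+2}$,
branched over three points with orders $2,2p+2,2p+2$. So there are solutions
in every genus, for every $N$.

\medskip\noindent{\bf (2) Case of a fixed $\xi<0$.} The group $\T$ is
residually finite. It has finitely many conjugacy classes of elements whose
translation length is below a given bound, the elliptic ones included. It
therefore has torsion-free normal subgroups of finite index with arbitrarily
large $\ell$. So for every $\xi<0$, which is the whole range allowed by
positivity, there are solutions in infinitely many genera.

\section{Conclusions}

We have studied the back-reaction of the $O(N)$ scalar theory on
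$\R^{1,1}\times H^2/\Gamma$ with the exact one-loop effective action, imposing
every component of the equations at every point. The Casimir stress always
rules out the product metric in the symmetric phase. On rigid surfaces it can
be absorbed by warping, and the exact solution is the limit of a convergent
iteration. The solution is of quantum origin. Its squared radius (\ref{rho})
is proportional to $\hbar$, and without the one-loop term (\ref{f}) has no
double zero for $\epsilon_0\neq0$.

One relation between the couplings is needed. For each admissible $\kappa$,
the construction selects a unique value of $\alpha$ near $\alpha_0$. This
reflects the requirement that the two noncompact directions be flat, and plays
the role of the usual tuning of a cosmological constant.

Our statements concern the one-loop equations with a classical metric. At this
order the self-coupling $\lambda$ drops out when $\back=0$. We have not
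estimated higher loops or graviton loops, and have not studied stability. As
in \cite{Star}, the one-loop term is as large as the Einstein term, so these
solutions lie outside the order reduction scheme of \cite{ParkerSimon}.
Existence on surfaces which are not rigid, in the broken phase, and on
$\R\times H^3/\Gamma$ remains open.

\appendix
\section{Appendix: Estimates for the Green function}

Here we prove the properties (a)--(c) of section 3. Put $\tau_0=M_0^2\leq1$
and let $\tau\geq\tau_0$. Denote by $G_\tau$ the Green function of
$-\Delta+v+\tau n$. We choose $\mathcal O$ so small that
$|v+\tau\eta|\leq\tau/2$. The Neumann series then converges, depends
holomorphically on $(\eta,v)$, and gives $|G_\tau|\leq g_{\tau/2}$ on $\HH$.
The analogous bound holds on the flat plane. All quantities below are
pointwise holomorphic in the data, so the norm bounds also give holomorphy in
norm.

In a conformal chart, let $\mathcal G(\tau)$ be the value on the diagonal of
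$G_\tau(z,z')-K_0(\sqrt\tau|z-z'|)/2\pi$. For smooth real data,
\[
-\partial_\tau\mathcal G=\int_0^\infty dt\,te^{-t\tau}
\Big[k(t)-\frac1{4\pi t}\Big].
\]
Thus $\varrho_j$ is the unique function of order $o(\tau^{-j-1})$ which
differs from $\mathcal G$ by a polynomial of degree at most $j+1$ in $1/\tau$.
We use this characterization, with convergence in local $L^2$, for general
data. It does not depend on the chart.

\medskip\noindent{\bf (1) The flat plane.} Write
$f(z)=\int\hat f(q)e^{iqz}dq$ and $|f|_1=\int|\hat f|$. Assume that
$|\eta|_1+|v|_1/\tau_0\leq1/2$. The Neumann series reads
\begin{gather*}
\mathcal G(\tau)=\sum_{k\geq1}(-\tau)^{-k}\int\beta_k(q/\sqrt\tau)
\prod_{a=1}^k(\hat v+\tau\hat\eta)(q_a)\,e^{iq_az}\,dq_a,\\
\beta_k(q)=\int\frac{d^2p}{(2\pi)^2}\prod_{a=0}^k
\frac1{1+|p+q_1+\dots+q_a|^2}.
\end{gather*}
By the Cauchy--Schwarz inequality, $0<\beta_k\leq1/4\pi$. Each derivative of
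$(1+|p|^2)^{-1}$ is bounded by a constant times this function. Hence, with
$Q=1+\sum|q_a|$, the even function $t\mapsto\beta_k(tq)$ satisfies
\[
|\partial_t^i\beta_k(tq)|\leq C(kQ)^i\qquad(t\in\R,\ i\leq6).
\]

A term with $i$ factors $v$ and $k-i$ factors $\eta$ has the multiplier
$\pm\tau^{-i}\beta_k(q/\sqrt\tau)$. Put $l=\max(j+1-i,0)$. If $i\leq j+1$, we
pass to $\varrho_j$ by subtracting the Taylor polynomial of $\beta_k(tq)$ of
degree $2l$, at $t=\tau^{-1/2}$. For $\tau\geq Q^2$ we bound the difference by
Taylor's formula, and for $\tau\leq Q^2$ we bound its terms separately. If
$i>j+1$, nothing is subtracted. In all cases the resulting multiplier is at
most
\begin{equation}
Ck^6\tau_0^{-i}\,Q^{2l}\,\tau^{-j-1}\min(1,Q^2/\tau).\label{mult}
\end{equation}

Multiply (\ref{mult}) by $\tau^j$, integrate over $\tau\geq\tau_0$, and include
the weight of $Y^{s+2-2j}$. We get at most
\[
Ck^6\tau_0^{-i}\,Q^{s+2-2j+2l}\ln(2+Q).
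\]
The exponent of $Q$ is $s+4$ for $i=0$, and at most $s+2$ for $i\geq1$. Now
$Q\leq k(1+\max|q_a|)$. We assign the whole weight to the factor with the
largest momentum and apply Young's inequality, with that factor in $L^2$ and
the others in $L^1$. Summation over the positions of the factors $v$ bounds
the $k$-th term of $J_j$ by
\[
Ck^C2^{-k}\left(\|\eta\|_{X^{s+4}}+\|v\|_{X^{s+2}}\right).
\]
This is summable in $k$, which proves (a) on the plane. Replacing the minimum
in (\ref{mult}) by $Q^2/\tau$ proves (c) in the same way. Dominated
convergence in (\ref{mult}) shows that the subtracted series is
$o(\tau^{-j-1})$ in $L^2$, as the characterization of $\varrho_j$ requires.

\medskip\noindent{\bf (2) Comparison of two Green functions.} Suppose that two
operators agree, in a chart, with $-\partial^2+\mathcal V$ on a disc of fixed
size. In our applications $\operatorname{Re}\mathcal V\geq0$ and
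$\|\mathcal V\|_{Y^{s+2}}\leq C(1+\tau)$ on the disc. The difference
$\mathcal R(z,z')$ of their Green functions solves the homogeneous equation
there in each variable.

The space $Y^{s+2}$ multiplies $Y^0,\dots,Y^{s+2}$ into themselves. So the
interior elliptic estimate, applied first in $z$ and then in $z'$, bounds a
cutoff of $\mathcal R$ in the Hilbert tensor product $Y^{s+4}\otimes Y^{s+4}$.
Restriction to the diagonal maps this space to $Y^{s+4}$, by the
Cauchy--Schwarz inequality in Fourier space. On a smaller disc we obtain
\begin{equation}
\|\mathcal R(z,z)\|_{Y^{s+4}}\leq C(1+\tau)^C\sup|\mathcal R| ,\label{diag}
\end{equation}
where the supremum is over $z,z'$ in an intermediate disc.

If the operators are defined on $\HH$ or on the plane, then
$\sup|\mathcal R|\leq Ce^{-c\sqrt\tau}$. Indeed, $|\mathcal R|^2$ is
subharmonic in $z'$ because $\operatorname{Re}\mathcal V\geq0$. For $z'$ on the
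boundary of the original disc, both Green functions obey this bound by
(\ref{g}) and its flat analogue. The diagonal of $\mathcal R$ thus decays
faster than any power of $\tau$, and equals the difference of the two
functions $\varrho_j$. Integration over $\tau$ proves the second part of (b).

\medskip\noindent{\bf (3) The hyperbolic plane.} Around any point we can write
$h=\Omega|dz|^2$, with $\Omega=(1-|z|^2/4)^{-2}$. Then $G_\tau$ is the Green
function of $-\partial^2+\Omega v+\tau\Omega n$ for the measure $d^2z$. Let
$\chi(z)=\chi_0(z/\delta)$, where $\chi_0$ is a cutoff equal to one near the
origin. We compare with the flat operator whose data are
\[
\eta'=\chi(\Omega n-1),\qquad v'=\chi\Omega v .
\]
The norm $|\cdot|_1$ is invariant under dilations, so
$|\chi(\Omega-1)|_1=O(\delta^2)$. It is also bounded by the norm of $Y^2$. We
fix first $\delta$, and then $\mathcal O$, so small that
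$|\eta'|_1+|v'|_1/\tau_0\leq1/2$. Steps (1) and (2) now give (a) and (c) on
$\HH$, uniformly in the chosen point.

\medskip\noindent{\bf (4) The quotient.} The Green functions on $\HH/\Gamma$
and on $\HH$ differ by $\mathcal R=\sum_{\gamma\neq1}G_\tau(z,\gamma z')$. The
length $\ell$ is bounded below by a positive constant depending only on $\T$.
For $z,z'$ in a small disc of fixed size we therefore have
$d(z,\gamma z')\geq\ell/2$. The number of $\gamma\in\T$ with
$d(z,\gamma z')\leq t$ is at most $Ce^t$. At these distances, (\ref{g}) gives
\[
g_{\tau/2}(t)\leq Ce^{-(\nu_{\tau/2}+1/2)t},\qquad
\nu_{\tau/2}-\tfrac12\geq c\sqrt\tau .
\]
Hence $\sup|\mathcal R|\leq Ce^{-c\ell\sqrt\tau}$. Inserting this in
(\ref{diag}) and integrating over $\tau\geq M^2$ proves the first part of (b).
It also extends (a) and (c) to the quotient.

\section{Appendix: Analytic continuation of the Casimir density}

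It remains to exclude (\ref{nogo}). We continue $\Psi$ to the complexification
of $\HH$, a device known from the theory of automorphic forms \cite{BR}, and
examine its growth at an endpoint of a closed geodesic. In this appendix
$u=\sinh^2(d/2)$.

Each $\Psi_a$ has the form $\sum_{\gamma\neq1}f(u_\gamma)$. Inserting (\ref{g})
in (\ref{Psi}) and integrating over $\tau$, we find
\[
f(u)=\frac1{32\pi^2}\int_0^\infty\frac{dx}{\sqrt x}\,\Xi(u+x),\qquad
\Xi(u)=\frac{4e^{-\nu t}(3+3\nu t+\nu^2t^2)}{t^4\sqrt u\,\sqrt{1+u}},
\]
where $t=2\operatorname{arcsinh}\sqrt u$ and $\nu^2=M_a^2+1/4>1/4$. The
function $\Xi$ is holomorphic on $\mathbb C\setminus(-\infty,0]$. It behaves as
$\frac34u^{-5/2}$ at zero, is $O(|1+u|^{-1/2})$ at $-1$, and is
$O(|u|^{-\nu-1})$ at infinity. Elsewhere it stays bounded up to the cut.

For $\pm\operatorname{Im}u\geq0$ we rotate the path of integration to the ray
$u\pm ix$. On this ray $|u\pm ix|\geq(|u|+x)/\sqrt2$, and the same holds with
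$1+u$ in place of $u$. Choose $1<\beta<2$ with $\beta\leq\nu+1/2$ for all
components. Then, throughout the cut plane, $u^2f(u)\to1/32\pi^2$ as $u\to0$,
and
\begin{equation}
|f(u)|\leq
\begin{cases}
C|u|^{-2},&|u|\leq\frac12,\\[1mm]
C|u|^{-\beta}\left(1+\ln_+|1+u|^{-1}\right),&|u|\geq\frac12 .
\end{cases}\label{fb}
\end{equation}

Let $z$ lie in the upper half-plane and $\zeta$ in the lower one. For
$\gamma\in\Gamma$, $\gamma\neq1$, put
\[
u_\gamma(z,\zeta)=-\frac{Q_\gamma(z)Q_\gamma(\zeta)}{(z-\zeta)^2},\qquad
Q_\gamma(z)=\gamma_{21}z^2+(\gamma_{22}-\gamma_{11})z-\gamma_{12}.
\]
For $\zeta=\bar z$ this is $s_\gamma(z)^2$, where
$s_\gamma(z)=\sinh\frac12d(z,\gamma z)$. In general
\[
|u_\gamma|=\varepsilon\,s_\gamma(z)s_\gamma(\bar\zeta),\qquad
\varepsilon=\frac{4\operatorname{Im}z\,|\operatorname{Im}\zeta|}{|z-\zeta|^2}
\leq1 .
\]
Both $u_\gamma$ and $\varepsilon$ are invariant under a simultaneous M\"obius
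transformation of $z,\zeta$ and conjugation of $\gamma$. So we may take
$\gamma z=e^{l}z$, for which
\begin{equation}
u_\gamma=-\frac{4\sinh^2(l/2)\,z\zeta}{(z-\zeta)^2},\qquad
1+u_\gamma=\frac{(z-e^l\zeta)(z-e^{-l}\zeta)}{(z-\zeta)^2}.\label{ug}
\end{equation}
Since $z/\zeta$ is never a positive real number, $u_\gamma$ avoids the cut. The
second formula gives $|1+u_\gamma|\geq\varepsilon$. As
$s_\gamma\geq\sinh(\ell/2)$ and $\beta<2$, eq.~(\ref{fb}) implies
\begin{equation}
\varepsilon^2|f(u_\gamma)|\leq
C\left[s_\gamma(z)s_\gamma(\bar\zeta)\right]^{-\beta}.\label{dom}
\end{equation}
By compactness and the exponential bound on orbit points,
$\sum_{\gamma\neq1}s_\gamma(z)^{-2\beta}$ converges locally uniformly and is
bounded on $\HH$. The Cauchy--Schwarz inequality then shows that $\Psi$
extends to a holomorphic function $\Psi(z,\zeta)$.

Choose coordinates in which a primitive element $\gamma_0\in\Gamma$ is
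$z\mapsto e^{l_0}z$. Consider $t^2\Psi(tz,\zeta)$ as $t\downarrow0$, with
$(z,\zeta)$ in a compact set. Then $\varepsilon$ is comparable to $t$. By
(\ref{dom}) and the Cauchy--Schwarz inequality, the tail of the sum over
$\gamma$ is small uniformly in $t$. The limit can thus be taken term by term.

If $\gamma$ does not fix $0$, then $Q_\gamma(0)\neq0$. Hence
$s_\gamma(tz)\to\infty$, and the term tends to zero by (\ref{dom}). By
discreteness, the elements fixing $0$ are the powers of $\gamma_0$. For these
we use (\ref{ug}), and obtain, locally uniformly,
\[
t^2\Psi(tz,\zeta)\to\Psi_*\frac{\zeta^2}{z^2},\qquad
\Psi_*=\frac N{512\pi^2}\sum_{k\neq0}\frac1{\sinh^4(kl_0/2)}>0 .
\]
The derivatives converge as well. Since
$\Delta=-(z-\zeta)^2\partial_z\partial_\zeta$, it follows that
\[
t^3(\Delta\Psi)(tz,\zeta)\to4\Psi_*\frac{\zeta^3}{z^3}.
\]
An identity (\ref{nogo}) valid for $\zeta=\bar z$ holds for all $(z,\zeta)$ by
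analyticity. Multiplying it by $t^3$ and letting $t\to0$ gives $A_1=0$.
Multiplying it by $t^2$ then gives $A_0=0$. This is the required
contradiction.

\end{document}
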